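# The chromatic symmetric function determines almost every tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley asked whether every tree is determined by its chromatic symmetric function. We prove this for all but a fraction $O(n^{-A})$ of the trees on $n$ vertices, for every $A>0$. Moreover, the power-sum terms with $O(\log^3 n)$ parts already determine almost every tree, whereas the terms with at most $(\log n)^{1/5}$ parts determine almost none. We also disprove a conjecture of Aliste-Prieto, de Mier and Zamora on the smallest trees with the same restricted $U$-polynomial.

## 1. Introduction

The *size* $|T|$ of a tree is its number of vertices. The $U$-polynomial of Noble and Welsh [12] is
$$U_T=\sum_{E'\subseteq E(T)}\ \prod_{H\text{ component of }T-E'}x_{|H|}.$$
Stanley's chromatic symmetric function $X_T$ is obtained from $(-1)^{|T|}U_T$ by substituting $x_j=-p_j$, where the $p_j$ are the power sums [18]. The two invariants are therefore equivalent. *Stanley's tree conjecture* asserts that they determine $T$ up to isomorphism.

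Let $U_T^{(m)}$ be the same sum restricted to $|E'|\le m$. Call $T$ *$m$-determined* if every tree $T'$ with $U^{(m)}_{T'}=U^{(m)}_T$ is isomorphic to $T$.

### Previous results

The conjecture has been verified up to 29 vertices [8]. It is known for spiders [11], caterpillars [4, 10], trees with exactly two vertices of degree at least three [19], and trees of diameter at most five [7]. It is also known for some classes of proper trees, meaning trees in which every non-leaf is adjacent to a leaf [5, 20]. Orellana and Tomba [14] recently reduced the conjecture to proper trees. Many statistics of $T$ can be read from $X_T$ [3, 9, 11].

Each of these classes contains a vanishing proportion of all trees, because almost every tree contains any prescribed limb [16]. To my knowledge, it was not known that $X_T$ determines even a positive proportion of trees.

Aliste-Prieto, de Mier and Zamora showed that no fixed $U^{(m)}$ distinguishes all trees [1]. In [2] they showed that a rooted version of $U$ determines rooted trees. They also constructed non-isomorphic trees with the same $U^{(m)}$, of size $6\cdot 2^{m/2}-2$ for even $m$. They conjectured that these examples are the smallest, which would have implied Stanley's conjecture.

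### New results

A *random tree* is uniform either among the isomorphism classes of $n$-vertex trees or among the labelled $n$-vertex trees. All results hold in both models.

**Theorem 1.** *For every $A>0$ there is a constant $C$ such that a random tree on $n$ vertices is $\lceil C\log^3 n\rceil$-determined with probability $1-O(n^{-A})$. In particular, for all but a fraction $O(n^{-A})$ of the $n$-vertex trees $T$, every tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$.*

Nothing is assumed about the competing tree $T'$. The number of deleted edges is optimal up to the power of the logarithm.

**Theorem 2.**

*(a) For every $m\ge2$ there are non-isomorphic trees of size $O(m^4\log^2m)$ with the same $U^{(m)}$. Hence the minimality conjecture of [2] is false.*

*(b) If $m\le(\log n)^{1/5}$, a random tree on $n$ vertices is $m$-determined with probability at most $\exp(-n^{1-o(1)})$.*

Theorem 1 follows from a deterministic criterion, Theorem 4. We do not prove Stanley's conjecture for all trees.

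### Method

The edges that separate two large parts of $T$ form a *skeleton*, to which smaller rooted trees are attached. In a typical tree, the set of sizes cut off by skeleton edges is sparse and has little additive structure. This lets us recover the skeleton from $U^{(3)}$.

We then compare the rooted polynomials of the trees attached in $T$ and in $T'$. Suppose that they first differ $k$ places below the leading coefficient. The discrepancy defines a $k$-periodic function supported on the sparse set of sizes, so this function vanishes. A second identity separates edges that cut off the same size. Thus the attached trees have the same rooted polynomials, and are isomorphic.

The recovery of the skeleton is related to the reconstruction of trees from *labelled* cuts in [13, 17]. Induction on the size of limbs appears in [10], and differentiation with respect to power sums in [18, 19].

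## 2. Rooted trees

In a rooted tree, the *fringe subtree* at a vertex consists of that vertex and its descendants. Its *depth* is the distance from the vertex to the root. The *branches* are the fringe subtrees at depth 1.

Following [2], define $P_B$ for a rooted tree $B$ in the same way as $U_B$, except that the component $H$ containing the root contributes $z^{|H|}$. Then $P_B$ is monic of degree $|B|$ in $z$, and is divisible by $z$. Let $\mathcal L$ be the $\mathbb Z[x_1,x_2,\dots]$-linear map with $\mathcal Lz^j=x_j$ for $j\geq 1$, so that $U_B=\mathcal LP_B$. Put $F_B=P_B+U_B$. Keeping or deleting each edge at the root gives
$$P_B=z\prod_{D\text{ branch of }B}F_D. \tag{1}$$
Note that $F_D-x_{|D|}$ involves only $z$ and the $x_j$ with $j<|D|$. Also, $P_D$ is obtained from $F_D$ by dropping the terms free of $z$.

Let $\operatorname{ord}f$ be the least total degree in the variables $x_j$ of a term of $f$, with $\operatorname{ord}0=\infty$. It is additive on products. Write $f\equiv_m g$ if $\operatorname{ord}(f-g)>m$. A factor that is monic in $z$ can be cancelled from such a congruence.

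We need a quantitative form of the rooted theorem of [2]. Set $\tau(B)=1$ if $|B|=1$, and otherwise
$$\tau(B)=\max_d\sum_{\substack{D\text{ branch of }B\\ |D|=d}}\tau(D).$$
Thus $1\le\tau(B)\le|B|$. Put $\kappa(B)=\tau(B)\lfloor\log_2|B|\rfloor$.

**Proposition 3.** *If $B,B'$ are rooted trees, $m\ge\kappa(B)$ and $P_B\equiv_mP_{B'}$, then $B\cong B'$.*

*Proof.* Clearly $|B|=|B'|$. We induct on $|B|$, and may assume $|B|\ge2$, so that $m\ge1$. Observe that
$$\kappa(D)+1\le\tau(D)\lfloor\log_2|B|\rfloor\qquad\text{whenever }|D|\le|B|/2. \tag{2}$$

*Case 1: $B$ has a branch $D$ of size $d>|B|/2$.* The terms of $P_B$ that are linear in the $x_j$ list the sizes of the proper fringe subtrees. Hence $B'$ also has a branch $D'$ of size $d$. Put $H=B-D$ and $H'=B'-D'$. Then $P_HF_D\equiv_mP_{H'}F_{D'}$, and the coefficient of $x_d$ gives $P_H\equiv_{m-1}P_{H'}$.

Since $\tau(H)\le\tau(B)$, (2) and induction give $H\cong H'$. Cancelling $P_H$ gives $F_D\equiv_mF_{D'}$. Since $\kappa(D)\le\kappa(B)$, induction gives $D\cong D'$.

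*Case 2: all branches of $B$ have size at most $|B|/2$.* In (1), cancel isomorphic branches of $B$ and $B'$ in pairs. Suppose some branches remain, and let $d$ be the largest remaining size in either tree. The linear terms show that the two trees have the same number $\mu$ of remaining branches of size $d$. Call them $D_1,\dots,D_\mu$ and $D'_1,\dots,D'_\mu$, and write $F_{D_i}=x_d+Q_i$ and $F_{D_i'}=x_d+Q_i'$. Then
$$G\prod_i(x_d+Q_i)\equiv_mG'\prod_i(x_d+Q'_i),$$
where $G,G'$ are monic in $z$ and do not involve $x_d$.

Put $m'=m-\mu$. By (2), $m'\ge\sum_i\kappa(D_i)$. The coefficient of $x_d^\mu$ gives $G\equiv_{m'}G'$. The other coefficients then show that the elementary symmetric functions of the $Q_i$ and of the $Q'_i$ agree under $\equiv_{m'}$. Therefore
$$\prod_i(Q_i-Q'_1)\equiv_{m'}\prod_i(Q_i'-Q_1')=0.$$
It follows that $\operatorname{ord}(Q_i-Q'_1)>\kappa(D_i)$ for some $i$. By induction $D_i\cong D'_1$, a contradiction. ∎

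## 3. A deterministic criterion

Let $T$ have $n$ vertices. A *limb* is a component of $T-e$ for some edge $e$, rooted at the end of $e$ that it contains. Two limbs of size at most $n/2$ are nested or disjoint. In particular, distinct limbs of the same size $d\le n/2$ are disjoint.

Fix positive integers $t,s,\Lambda$ with $3t\le s<n/4$. Let $\Sigma$ be the set of limb sizes lying in $(t,n-t)$. Let $\mathcal R\subseteq\Sigma$ consist of the sizes shared by at least two limbs. Both sets are invariant under $i\mapsto n-i$.

The *skeleton* $K$ is formed by the edges both of whose limbs have size greater than $s$. An edge on the path between two such edges is again such an edge, so $K$ is a subtree whenever it is nonempty. Deleting its edges leaves a rooted tree $T_v$ at each vertex $v$ of $K$, called the *bush* at $v$. Every branch of a bush has size at most $s$.

Consider the following conditions.

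- **(C1)** $|\mathcal R|\le\Lambda$, and for every $h>t$ there are at most $\Lambda$ elements $i\in\Sigma$ with $i+h\in\Sigma$.
- **(C2)** Every limb with size in $(s,n/2]$ contains limbs of $8\Lambda$ different sizes in $(t,s/3]$.
- **(C3)** Every limb with size in $\mathcal R\cap(s,n/2]$ contains limbs of $8\Lambda$ different sizes in $(s,n/4]$.
- **(C4)** $K$ has an edge, and for $1\le k<\max_v|T_v|$, every residue class modulo $k$ meets $(s,n/2]\setminus\Sigma$.

**Theorem 4.** *Suppose $T$ satisfies (C1)–(C4). If $m\ge1$ and $m\ge\kappa(T_v)$ for every bush $T_v$, then $T$ is $(m+2)$-determined. In particular, $X_T$ determines $T$ among all trees.*

This follows immediately from Proposition 3 and the next two lemmas. In both, $T$ satisfies (C1)–(C4) and $T'$ is an arbitrary tree.

### 3.1. Recovering the skeleton

**Lemma 5.** *If $U^{(3)}_T=U^{(3)}_{T'}$, there is an isomorphism between the skeletons of $T$ and $T'$ that preserves the sizes of the bushes.*

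*Proof.* The two trees have the same number of limbs of each size, and hence the same $\Sigma$ and $\mathcal R$. Call a limb *large* if its size lies in $(s,n/2]$. Call an integer $a$ an *anchor* if $a\in\Sigma\setminus\mathcal R$ and $a\le s/3$. For an anchor $a$, let $B_a$ and $B'_a$ be the unique limbs of size $a$ in $T$ and $T'$. For a large limb $D$ of either tree, let $\alpha(D)$ be the set of anchors whose limbs lie in $D$. By (C1) and (C2), $|\alpha(D)|\ge7\Lambda$ for every large limb $D$ of $T$.

Say that a tree *realizes* $(a_1,\dots,a_r)$ if deleting some $r-1$ edges leaves components of these sizes. For $r\le4$, the trees $T$ and $T'$ realize the same tuples.

**Claim.** *For each large limb $D$ of $T$ there is a limb $D'$ of $T'$ with $|D'|=|D|$ and $|\alpha(D)\,\triangle\,\alpha(D')|\le3\Lambda$.*

Let $i=|D|$. By symmetry, $i-a\in\Sigma$ if and only if $a+(n-i)\in\Sigma$. So (C1) lets us choose $a\in\alpha(D)$ with $i-a\notin\Sigma$. The tree $T$ realizes $(a,i-a,n-i)$, and hence so does $T'$. Since $i-a$ is not a limb size, the component of that size lies between the other two. Thus $B'_a$ lies in a limb $D'$ of size $i$.

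Apply (C1) with $h=a$, $h=n-i$ and $h=n-i+a$. For all but at most $3\Lambda$ anchors $b$, none of the numbers
$$i-a,\qquad a+b,\qquad i-b,\qquad i-a-b \tag{3}$$
belongs to $\Sigma$. They all lie in $(t,n-t)$, so none is a limb size. We show that such an anchor $b$ belongs to both of $\alpha(D),\alpha(D')$ or to neither.

As $n-a-b$ is not a limb size, each tree realizes $(a,b,n-a-b)$ exactly when its limbs of sizes $a$ and $b$ are disjoint. So these limbs meet in both trees or in neither. If they meet, then $b\in\alpha(D)\cap\alpha(D')$.

If they are disjoint, consider a realization of $(a,b,i-a-b,n-i)$ in either tree. Its three deleted edges split the four components into two groups in three different ways. Of the seven possible splits, four are excluded by (3). The other three cut off the first, second and fourth components. So the tuple is realized exactly when some limb of size $i$ contains the limbs of sizes $a$ and $b$. Since limbs of size $i$ are disjoint, this means $b\in\alpha(D)$ in $T$, and $b\in\alpha(D')$ in $T'$. The claim follows.

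Choose one such $D'$ for every large limb $D$. If $D_1\subseteq D_2$, then $|\alpha(D'_1)\cap\alpha(D'_2)|\ge7\Lambda-6\Lambda>0$, so $D'_1\subseteq D'_2$. If $D_1$ and $D_2$ are disjoint, the same estimate shows that neither of $\alpha(D'_1),\alpha(D'_2)$ contains the other, so $D'_1$ and $D'_2$ are disjoint. Thus $D\mapsto D'$ is injective. By counting, it is a bijection between the large limbs of the two trees, and it preserves size, containment and disjointness.

These data determine the skeleton and the bush sizes. The root of a large limb $D$ is adjacent to the roots of the maximal large limbs properly inside $D$, and its bush is what remains of $D$ when those limbs are removed. The maximal large limbs of the whole tree are either two halves joined by an edge, or are all attached to the centroid, whose bush is the rest of the tree. ∎

### 3.2. Recovering the bushes

**Lemma 6.** *Let $m\ge1$ and $U^{(m+2)}_T=U^{(m+2)}_{T'}$. Identify the two skeletons by Lemma 5. Then $P_{T_v}\equiv_mP_{T'_v}$ for every vertex $v$ of $K$.*

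*Proof.* For $S\subseteq V(K)$ put
$$n(S)=\sum_{v\in S}|T_v|,\qquad P_S=\prod_{v\in S}P_{T_v},\qquad P'_S=\prod_{v\in S}P_{T'_v}.$$
The coefficients of these polynomials in $z$ involve only $x_1,\dots,x_s$. Choosing first which skeleton edges to delete gives
$$U_T=\sum_{\mathcal P}\prod_{S\in\mathcal P}\mathcal LP_S, \tag{4}$$
where $\mathcal P$ runs over the partitions of $V(K)$ into connected sets. The same formula holds for $T'$, with $P'_S$ in place of $P_S$.

We compare coefficients in the ring $\bar R=\mathbb Z[x_1,\dots,x_s]/(x_1,\dots,x_s)^{m+1}$. Suppose the lemma fails. Let $k$ be least such that
$$\psi_v=[z^{|T_v|-k}]\,(P_{T_v}-P_{T'_v})\in\bar R$$
is nonzero for some $v$. Then $1\le k<\max_v|T_v|$, and (C4) forces $k\le n/2$. Put $\psi(S)=\sum_{v\in S}\psi_v$. As all factors are monic, in $\bar R$ we have
$$[z^{n(S)-j}](P_S-P'_S)=\begin{cases}0,&j<k,\\ \psi(S),&j=k.\end{cases} \tag{5}$$
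In particular, $P_S=P'_S$ over $\bar R$ when $n(S)\le k$, since neither polynomial has a constant term.

*Step 1: a linear identity.* Let $1\le r\le3$, and let $a_1,\dots,a_r>s$ be integers with sum $n-k$. We claim that
$$\sum_{j=1}^r\ \sum_{(S_1,\dots,S_r)}\psi(S_j)=0, \tag{6}$$
where the inner sum runs over the ordered partitions of $V(K)$ into connected sets with $n(S_j)=a_j+k$ and $n(S_i)=a_i$ for $i\ne j$.

Apply $\partial^r/\partial x_{a_1}\cdots\partial x_{a_r}$ to (4), set $x_i=0$ for all $i>s$, and pass to $\bar R$. The result depends only on the terms of $U_T$ of degree at most $m+3$, so it is the same for $T$ and $T'$. Each $\mathcal LP_S$ is affine in the variables $x_i$ with $i>s$. Hence the result for $T$ is
$$\sum_{\mathcal P}\ \sum_{\substack{S_1,\dots,S_r\in\mathcal P\\ \text{distinct}}}\ \prod_{j=1}^r[z^{a_j}]P_{S_j}\prod_{\text{other }S\in\mathcal P}(\mathcal LP_S)\big|_{x_{s+1}=x_{s+2}=\dots=0}.$$
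A term vanishes unless every $k_j=n(S_j)-a_j$ is nonnegative. Moreover,
$$\sum_jk_j+\sum_{\text{other }S}n(S)=k.$$
If every $k_j$ is less than $k$, then (5) shows that the term is the same for $T$ and $T'$. Otherwise one $k_j$ equals $k$, the rest are zero, and there are no other blocks. The two terms then differ by $\psi(S_j)$. This proves (6).

*Step 2: periodicity.* A limb $D$ of $T$ with size in $(s,n-s)$ is a union of bushes. Write $\psi(D)$ for the sum of the corresponding $\psi_v$, and put
$$\Phi(a)=\sum_{|D|=a}\psi(D)\qquad(s<a<n-s).$$
The case $r=1$ of (6) says that $\psi(V(K))=0$. Thus complementary limbs have opposite values of $\psi$, and $\Phi(n-a)=-\Phi(a)$. The case $r=2$, with $(a_1,a_2)=(a,n-k-a)$, says that $\Phi(a+k)+\Phi(n-a)=0$. Hence
$$\Phi(a+k)=\Phi(a)\qquad\text{whenever }s<a<a+k<n-s.$$
Since $\Phi$ vanishes outside $\Sigma$, (C4) implies that $\Phi=0$.

Let $Z$ be the set of sizes of limbs $D$ with $\psi(D)\ne0$. Since $\Phi=0$, we have $Z\subseteq\mathcal R$. The set $Z$ is nonempty, because $-\psi_v$ is the sum of the values of $\psi$ on the components of $K-v$. By symmetry, $Z$ meets $(s,n/2]$. By (C4), there is then an integer $a$ with $s<a<a+k\le n/2$ such that exactly one of $a$ and $a+k$ lies in $Z$. Call that one $d$, and fix a limb $D$ of size $d$ with $\psi(D)\ne0$.

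*Step 3: separating limbs of equal size.* For $i,j>s$ with $i+j<n$, let $\Psi(i,j)$ be the sum of $\psi(D_1)$ over all ordered pairs $(D_1,D_2)$ of disjoint limbs of sizes $i$ and $j$. It vanishes if $i\notin Z$ or $j\notin\Sigma$.

A partition into three connected sets consists of two disjoint limbs and a middle set. The value of $\psi$ on the middle set is minus the sum of the other two values. So the sum of $\psi(S_1)$ over the ordered partitions with sizes $(i,j,l)$ is
$$\Psi(i,j)+\Psi(i,l)-\Psi(j,l)-\Psi(l,j).$$
Consequently, if $b,c>s$ and $a+b+c=n-k$, then (6) with $r=3$ reads
$$\sum_{\text{cyclic in }a,b,c}\big(\Psi(a+k,b)+\Psi(a+k,c)-\Psi(a,b)-\Psi(a,c)\big)=0. \tag{7}$$

Choose a limb $B\subseteq D$ of size $b\in(s,n/4]$ such that, with $c=n-a-k-b$,
$$b\notin\mathcal R,\qquad b+k\notin\mathcal R,\qquad c+k\notin\mathcal R,\qquad c\notin\Sigma.$$
This is possible because (C3) offers $8\Lambda$ values of $b$, while each requirement excludes at most $\Lambda$ of them by (C1). For the last requirement, take $h=a+k$. Note that $c\ge n/4>s$.

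Equation (7) now reduces to $\Psi(d,b)=0$. But $B$ is the only limb of size $b$, and $D$ is the only limb of size $d$ that meets it. Therefore
$$\Psi(d,b)=\Phi(d)-\psi(D)=-\psi(D)\ne0,$$
a contradiction. ∎

## 4. Random trees satisfy the criterion

### 4.1. Counting conventions

In the unlabelled model, let $R$ be the generating function of rooted unlabelled trees and let $\rho\approx0.338$ be its radius of convergence. Give each isomorphism class with $d$ vertices the weight $\rho^d$. In the labelled model, put $\rho=1/e$ and give each structure on $\{1,\dots,d\}$ the weight $\rho^d/d!$. In both models, weights multiply when structures are combined into ordered tuples.

Let $\pi_d$ be the total weight of the rooted trees of size $d$, and let $\Pi(y)=\sum_d\pi_dy^d$. We use the following classical facts. They follow from the formulas of Cayley and Stirling in the labelled model, and from the work of Pólya and Otter in the unlabelled model; see [15] and [6, Section VII.5].

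- $\sum_d\pi_d=1$, and $\pi_d=c_0d^{-3/2}(1+O(1/d))$ for a constant $c_0>0$.
- The unrooted trees of size $n$ have total weight $\Theta(n^{-5/2})$.

So the probability of a class of $n$-vertex trees is $O(n^{5/2})$ times its weight.

Put $\zeta(y)=\rho y$ in the labelled model, and $\zeta(y)=\rho y\exp\big(\sum_{i\ge2}R(\rho^iy^i)/i\big)$ in the unlabelled model. The usual set and multiset constructions give $\Pi=\zeta e^{\Pi}$. The function $\zeta$ is analytic near $1$, and $\zeta(1)=1/e$. The same constructions give the following bound.

**(G)** If a class of rooted trees has weight generating function $\beta(y)$, then the rooted trees with all branches in that class have generating function at most $\zeta(y)e^{\beta(y)}$, coefficientwise.

A *part* of $T$ is a vertex $v$ together with some of the components of $T-v$, rooted at $v$. Limbs and bushes are parts. The rest of $T$ is a forest of rooted trees, and such forests on $j$ vertices have total weight $\pi_{j+1}/\rho=O(1)$. This gives a second bound.

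**(P)** The probability that $T$ has a part in a given class is $O(n^{5/2})$ times the weight of that class.

Fix $A>0$ and an integer $q>20A+100$. An event is *likely* if it has probability $1-O(n^{-A})$. We take $n$ large and set
$$M=\lceil\log^2n\rceil,\quad t=\lfloor n/M^{2q+3}\rfloor,\quad\Lambda=\lceil n^{1/10}\rceil,\quad L=8\Lambda,\quad g=\lfloor\sqrt n\rfloor.$$
Thus $t=n^{1-o(1)}$. The threshold $s$ will depend on $T$.

### 4.2. The set of limb sizes

**Lemma 7.** *Fix $r$, and let $t<a_1\le\dots\le a_r<n/2$. Put $\gamma_j=a_j-\max(\{0\}\cup\{a_i:a_i<a_j\})$. Uniformly in the $a_j$, the probability that $T$ has $r$ distinct limbs of sizes $a_1,\dots,a_r$ is at most*
$$n^{5/2+o(1)}\prod_{j=1}^r\gamma_j^{-1/2}.$$

*Proof.* Such limbs $D_1,\dots,D_r$ are pairwise nested or disjoint. Fix their containment pattern, for which there are $O(1)$ choices, and put $D_0=T$. Let $c_j$ be the number of maximal chosen limbs properly inside $D_j$. Removing them from $D_j$ leaves a nonempty connected *piece*, whose size $\sigma_j$ is determined by the pattern. Note that $\sum_{j=0}^rc_j=r$.

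For $j\ge1$, root the $j$th piece at the root of $D_j$. Root the remaining piece arbitrarily. The tree is determined by the rooted pieces and the $c_j$ attachment vertices in each. So the total weight is at most $\prod_{j=0}^r\pi_{\sigma_j}\sigma_j^{c_j}$.

The factor with $j=0$ is at most $n^{c_0}$. For $j\ge1$,
$$\pi_{\sigma_j}\sigma_j^{c_j}=O(\sigma_j^{c_j-3/2})\le n^{c_j-1+o(1)}\gamma_j^{-1/2}.$$
Indeed, $\sigma_j>t$ if $c_j=0$; $\sigma_j\ge\gamma_j$ if $c_j=1$; and for $c_j\ge2$ it suffices that $\sigma_j,\gamma_j\le n$. Multiplying these bounds proves the lemma. ∎

**Lemma 8.** *It is likely that (C1) holds and that $\Sigma\cap(t,n/2)$ contains no $q$-term arithmetic progression with difference at least $t$.*

*Proof.* There are at most $n^2$ such progressions. By Lemma 7, each lies in $\Sigma$ with probability at most $n^{5/2-q/2+o(1)}$. This proves the second assertion.

Let $Y$ be the number of elements of $\mathcal R$ below $n/2$. Apply Lemma 7 to sizes $a_1<\dots<a_q$, each listed twice. With $a_0=0$, we get
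$$\mathbb E\binom Yq\le n^{5/2+o(1)}\sum_{a_1<\dots<a_q}\ \prod_{j=1}^q\frac1{a_j-a_{j-1}}\le n^{5/2+o(1)}(1+\log n)^q.$$
By Markov's inequality it is likely that $Y\le n^{1/20}$. Then $|\mathcal R|\le2Y+1\le\Lambda$.

Now fix $h>t$, and write $\|i\|=\min(i,n-i)$. From the range $t<i<n-t-h$, discard the points $n/2$, $n/2-h$ and $(n-h)/2$. Divide the rest into $n^{o(1)}$ intervals $J$ of length less than $t$, none of which straddles a discarded point. On each $J$, the maps $i\mapsto\|i\|$ and $i\mapsto\|i+h\|$ are isometries onto disjoint intervals. Indeed, the two images are either translates by $h$ or lie on opposite sides of $(n-h)/2$.

Let $Y_J$ count the $i\in J$ with $i,i+h\in\Sigma$. For $i_1<\dots<i_q$ in $J$, apply Lemma 7 to the $2q$ sizes $\|i_j\|$ and $\|i_j+h\|$. Each difference $i_j-i_{j-1}$ occurs twice among the gaps $\gamma$. Summing as before, with at most $n$ choices for $i_1$, gives $\mathbb E\binom{Y_J}q\le n^{7/2+o(1)}$.

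So the probability that $Y_J>n^{1/20}$ for some $h$ and $J$ is at most $n^{9/2-q/20+o(1)}$. Outside this event, every $h>t$ has at most $3+n^{1/20+o(1)}\le\Lambda$ elements $i$ with $i,i+h\in\Sigma$. ∎

### 4.3. Long chains of limbs

**Lemma 9.** *It is likely that the following hold for every integer $u\in[t,n]$.*

*(a) Every part of size at least $Mu$ has a fringe subtree at depth $L$ of size greater than $u$.*

*(b) Every limb of size at least $Mu$ contains limbs of $L$ different sizes in $(u,2Mu)$.*

*Proof.* Put $y=e^{1/u}$. Let $\beta_j$ be the generating function, evaluated at $y$, of the rooted trees whose fringe subtrees at depth $j$ all have size at most $u$. For an absolute constant $C_1$,
$$\beta_0\le\sum_{d\le u}\pi_d(1+2d/u)\le1+C_1u^{-1/2}.$$
By (G), $\beta_{j+1}\le\exp(\beta_j-1+O(1/u))$. So if $\beta_j\le1+\delta$ with $0\le\delta\le2C_1u^{-1/2}$, then $\beta_{j+1}\le1+\delta+O(1/u)$. Since $L=o(\sqrt u)$, it follows that $\beta_L\le2$. The rooted trees that violate (a) therefore have weight at most $2e^{-M}$. Now (P) and a union bound over $u$ prove (a).

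For (b), take a smallest fringe subtree of the limb that has size at least $Mu$. Add its branches to its root one at a time until the size reaches $Mu$. This gives a part of $T$ with size in $[Mu,2Mu)$. Apply (a), and take the fringe subtrees at depths $1,\dots,L$ along the resulting path. ∎

Condition (C3) also concerns limbs only slightly larger than $s$. To handle them, call a rooted tree $B$ *steep* if it has no fringe subtree at depth $L$ of size at least $|B|-g$. For $1\le j\le q$, put $u_j=M^{2j}t$ and $I_j=(u_j,2Mu_j]$.

**Lemma 10.** *It is likely that, for some $j$, no steep limb has size in $\mathcal R\cap I_j$.*

*Proof.* Let $t/2\le d\le n$. Take $L$ rooted trees of size at most $g/L$, followed by one more that brings the total size to $d$. Join their roots in a path, and root the result at the first. This tree is not steep. The list can be recovered from it, because the last tree has size greater than $d/2$. Hence the non-steep trees of size $d$ have weight at least
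$$\Big(\sum_{i\le g/L}\pi_i\Big)^L\min_{0\le i\le g}\pi_{d-i}\ \ge\ \big(1-O(L^{3/2}g^{-1/2})\big)\pi_d.$$
So the steep trees of size $d$ have weight $O(n^{-1/10})\pi_d$.

Suppose the conclusion fails. Then for each $j$ there are two limbs of a common size $d_j\in I_j$, the first of which is steep. Repeat the proof of Lemma 7 with these $2q$ limbs. Since $d_{j+1}\ge Md_j/2$, all the gaps $\gamma$, and the sizes of the pieces of these limbs, are at least $t/2$.

Consider the piece of one of the $q$ designated steep limbs. If the piece is not steep, it has a fringe subtree at depth $L$ that misses at most $g$ of its vertices. Some attachment vertex must then be among the missed vertices, since otherwise the limb would not be steep. Thus the bound for the weight of this piece with its attachments improves by a factor $O(n^{-1/10}+g/t)=O(n^{-1/10})$.

Summing over the at most $n^q$ choices of sizes, the failure probability is at most
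$$n^q\cdot n^{5/2-q+o(1)}\cdot n^{-q/10}=O(n^{-A}).\qquad∎$$

### 4.4. The parameter τ

**Lemma 11.** *There is a constant $C'=C'(A)$ such that it is likely that every part $B$ of $T$ has $\tau(B)\le C'\log^2n$.*

*Proof.* Let $\varepsilon=c/\log n$, where $c\in(0,1]$ is an absolute constant to be chosen. Let $f_d$ be the weighted sum of $e^{\varepsilon\tau(B)}-1$ over the rooted trees of size $d$, and put $f(y)=\sum_d f_dy^d$. Since $\tau(B)\le|B|$,
$$f_d\le2\varepsilon d\pi_d=O(\varepsilon d^{-1/2})\qquad(d\le1/\varepsilon). \tag{8}$$

Decompose a rooted tree of size at least 2 into the $\mu$ branches of a size attaining the maximum in the definition of $\tau$, and the remaining rooted tree. Separating the case $\mu=1$ gives, coefficientwise,
$$f\le f_1y+\Pi\cdot(f+\Gamma),\qquad\text{where }\ \Gamma(y)=\sum_{\mu\ge2}\sum_{d\ge1}\big((\pi_d+f_d)^\mu-\pi_d^\mu\big)y^{\mu d}.$$
Iterating gives
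$$f\le\frac{f_1y+\Gamma}{1-\Pi}. \tag{9}$$
A nonempty sequence of rooted trees is equivalent to a rooted tree with a marked vertex. Hence $[y^j](1-\Pi)^{-1}\le j\pi_j=O(j^{-1/2})$ for $j\ge1$.

We show by induction that $f_d\le C_2\varepsilon d^{-1/2}$ for all $d\le n$, for a suitable absolute constant $C_2\ge1$. The implied constants below do not depend on $C_2$ or $c$. Assume the bound for $d<N$, where $N\le n$. For large $n$ and $d<N$ we have $\pi_d+f_d\le\theta$, with $\theta<1$ an absolute constant. Therefore
$$(\pi_d+f_d)^\mu-\pi_d^\mu\le\mu\theta^{\mu-2}f_d(\pi_d+f_d).$$
Use (8) when $d\le1/\varepsilon$, and $\pi_d=O(\varepsilon d^{-1/2})$ when $d>1/\varepsilon$. In both cases,
$$f_d(\pi_d+f_d)=O(\varepsilon d^{-2}+C_2^2\varepsilon^2d^{-1}).$$
Since $\sum_\mu\mu^3\theta^{\mu-2}$ converges, $[y^j]\Gamma=O(\varepsilon j^{-2}+C_2^2\varepsilon^2j^{-1})$ for $j\le N$. Now (9) gives
$$f_N\le C_3\,(1+C_2^2\varepsilon\log n)\,\varepsilon N^{-1/2}$$
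for an absolute constant $C_3\ge1$. Taking $C_2=2C_3$ and $c=C_2^{-2}$ closes the induction.

In particular, $f_d\le1$ for $d\le n$. So the rooted trees of size at most $n$ with $\tau>C'\log^2n$ have weight at most $n/(n^{cC'}-1)$. Apply (P) with $C'$ large. ∎

### 4.5. Proof of Theorem 1

Assume the likely events of Lemmas 8–11, and take $j$ from Lemma 10. Since $|\mathcal R|\le\Lambda$, one of the numbers $s=u_j+ig$ with $0\le i\le\Lambda$ satisfies $\mathcal R\cap(s,s+g]=\varnothing$. Fix such an $s$. Then $u_j\le s\le2u_j$, so
$$s\ge M^2t\qquad\text{and}\qquad Ms\le2n/M^2=o(n).$$
In particular, $3t\le s<n/4$. Condition (C1) holds by Lemma 8, and (C2) holds by Lemma 9(b) with $u=t$.

For (C3), let $D$ be a limb of size $d\in\mathcal R\cap(s,n/2]$. If $d\ge Ms$, use Lemma 9(b) with $u=s$. Otherwise $d\in I_j$, so $D$ is not steep. It therefore contains limbs of $L$ different sizes in $[d-g,d)$. This interval lies in $(s,n/4]$, because $s+g<d<Ms$.

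For (C4), Lemma 9(a) shows that a part whose branches all have size at most $s$ has size less than $Ms$. Applied to $T$ rooted at a centroid, this shows that the skeleton has an edge. It also shows that every bush has size less than $Ms$. Given $k<Ms$, choose a multiple $k'$ of $k$ in $[t,t+k)$. Since $s+k+qk'=o(n)$, every residue class modulo $k$ contains a $q$-term progression with difference $k'$ inside $(s,n/2)$. By Lemma 8, one of its terms is not in $\Sigma$.

Finally, Lemma 11 gives $\kappa(T_v)=O(\log^3n)$ for every bush. Theorem 4 completes the proof. ∎

## 5. Proof of Theorem 2

We use a variant of the Prouhet–Tarry–Escott trees of [1], together with the classical pigeonhole argument for equal power sums.

**Lemma 12.** *For $m\ge2$ there are non-isomorphic rooted trees $B,B'$ of size $O(m^4\log^2m)$ with $P_B\equiv_mP_{B'}$.*

*Proof.* As $I$ runs over the $2^h$ subsets of $\{1,\dots,h\}$, the vector $(\sum_{i\in I}i^j)_{0\le j\le m}$ takes at most $(h+1)^{(m+1)(m+2)/2}$ values. So for some $h=O(m^2\log m)$, two distinct sets $I,I'$ have the same vector.

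Let $D_i$ be the rooted tree with $2i$ branches of size 1 and $h-i$ branches of size 2. Put $a=(z+x_1)^2$ and $b=z^2+x_1z+x_1^2+x_2$. By (1),
$$P_{D_i}=za^ib^{h-i}=z\sum_{j=0}^h\binom ij(a-b)^jb^{h-j}.$$
Since $\operatorname{ord}(a-b)=1$, the component of $F_{D_i}$ of degree $j$ in the $x$-variables is a polynomial in $i$ of degree at most $j$. The same is then true of the formal series $\log(F_{D_i}/z^{2h+1})$. Summing over $I$ and over $I'$, and exponentiating, gives
$$\prod_{i\in I}F_{D_i}\equiv_m\prod_{i\in I'}F_{D_i}.$$
Let $B$ have branches $D_i$ for $i\in I$, and let $B'$ have branches $D_i$ for $i\in I'$. Their common size is at most $1+h(2h+1)$. ∎

Suppose that $|T|>2|B|$ and that $T$ has a limb isomorphic to $B$, with complementary limb $H$. Replace this copy of $B$ by $B'$ to obtain $T'$. We have $U_T=\mathcal L(P_HF_B)$ and $U_{T'}=\mathcal L(P_HF_{B'})$. Since $F_B\equiv_mF_{B'}$ and $\mathcal L$ raises the degree in the $x_j$ by one, $U_T^{(m)}=U_{T'}^{(m)}$. Limbs of size $|B|$ are pairwise disjoint, so $T'$ has exactly one fewer limb isomorphic to $B$. Hence $T'\not\cong T$. Taking $H$ to be a path of size $|B|+1$ proves (a).

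For (b), we may take $m=\lfloor(\log n)^{1/5}\rfloor$. It remains to bound the probability that $T$ has no limb isomorphic to $B$, which we do by a quantitative form of Schwenk's argument [16]. Since $|B|\log|B|=o(\log n)$, the isomorphism class of $B$ has weight $w\ge\rho^{|B|}/|B|!=n^{-o(1)}$.

Call a rooted tree *$B$-free* if none of its fringe subtrees is isomorphic to $B$. Put $y=\exp(cw/|B|)$, where $c>0$ is a small absolute constant. Let $\beta_j$ be the generating function, evaluated at $y$, of the $B$-free trees of size at most $j$. Then $\beta_{|B|-1}\le y^{|B|}(1-w)\le1$.

For $j\ge|B|-1$, consider the trees whose branches are all $B$-free and of size at most $j$. They include $B$ itself and all $B$-free trees of size at most $j+1$. So if $\beta_j\le1$, then (G) gives
$$\beta_{j+1}\le e\,\zeta(y)-w\le1+O(cw)-w\le1.$$
Thus the $B$-free trees of size $n$ have weight at most $y^{-n}$. A tree of size $n$ with no limb isomorphic to $B$ is $B$-free under any rooting. The probability of such a tree is therefore $O(n^{5/2}y^{-n})\le\exp(-n^{1-o(1)})$. ∎
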